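\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}

\begin{document}
\title[Termination of flips and hypersurfaces]{On Termination of Flips for Varieties Birational to a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that flips terminate for every projective klt pair whose underlying variety is birational to a smooth hypersurface of dimension $n\geq 5$ and degree at least $n+1$. No bigness or pseudo-effectivity is assumed.
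\end{abstract}
\maketitle

Termination of flips is a central open problem of the minimal model program. We work over $\mathbb C$. A {\it pair} $(X,\Delta)$ is a normal variety together with an effective $\Q$-divisor for which $K_X+\Delta$ is $\Q$-Cartier. The log discrepancy of a prime divisor $E$ over $X$ is denoted by $A_{X,\Delta}(E)$. The pair is {\it klt} (resp.\ {\it lc}) if all of these numbers are positive (resp.\ non-negative). For a subvariety $Z\subsetneq X$, we let $\mld_Z(X,\Delta)$ be the least log discrepancy of a divisor whose center is exactly $Z$. By a {\it flip} we mean a diagram $X\to S\leftarrow X^+$ of small projective birational morphisms of normal varieties, which are not isomorphisms, such that $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are ample over $S$. Here $\Delta^+$ is the strict transform of $\Delta$.

Shokurov showed that termination follows from two conjectures on minimal log discrepancies, lower semicontinuity and the ascending chain condition (cf.\ \cite{Shokurov04}). This is one of the main motivations for the study of inversion of adjunction. Landi has recently proved the first conjecture (cf.\ \cite{Landi}), but the second is open. The minimal model program is known to terminate in dimension at most $4$ (see \cite{OpenAI} for fourfolds). In arbitrary dimension, Han, Qi and Zhuang bounded the local volumes and the Cartier indices that occur in a minimal model program of general type (cf.\ \cite{HQZ}), and Hashizume proved termination for klt pairs with big boundary (cf.\ \cite{Hashizume}). These results need a big divisor that is tied to the flips. For a smooth variety on which neither $K_X$ nor $-K_X$ is pseudo-effective, no such divisor is in sight. As far as we know, in dimension at least $5$ there was no birational class of rationally connected varieties in which every minimal model program was known to terminate.

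In this note we obtain such classes in every dimension $n\geq 5$, namely those of the smooth Fano hypersurfaces of index one. This falls short of the general conjecture, and in particular we say nothing about rational varieties. As in \cite{HQZ}, we bound local volumes from below by means of a big linear system whose members have bounded singularities. The new point is that this system varies with the model. It is built from a polarization of the model and from the canonical class, and inversion of adjunction shows that it stays uniformly big. That step is a version, with a uniform margin, of the proof of birational superrigidity given by Zhuang and Koll\'ar (cf.\ \cite{Zhuang20}, \cite{Kollar19}, and the earlier \cite{Pukhlikov02}, \cite{deFernex13}). The margin fails only for pencils of hyperplane sections, whose special role is familiar from work of Cheltsov and Pukhlikov on $K$-trivial fibrations, and we treat these separately.

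We will use the following notation. If $\fa$ is an ideal on a smooth variety $V$, then $(V,\fa^\lambda)$ is lc when $A_V(E)\geq\lambda\ord_E\fa$ for all $E$. If the center of $E$ is a closed point $x$ of an $n$-dimensional variety $X$, then
$$\vol(E)=\lim_{k\to\infty}\frac{n!}{k^n}\,{\rm length}\big(\OO_{X,x}/\{f\,|\,\ord_Ef\geq k\}\big).$$
For a klt pair, the {\it local volume} $\widehat{\vol}(x,X,\Delta)$ is the infimum of $A_{X,\Delta}(E)^n\vol(E)$ over all such $E$ (cf.\ \cite{Li18}; divisorial valuations suffice by \cite{Liu18}). We rely on the following known results.
\begin{enumerate}
\item (Inversion of adjunction, cf.\ \cite{Kawakita07}, \cite{Hacon14}.) Let $W$ be a smooth divisor on a smooth variety $V$. If $(W,\fa|_W^\lambda)$ is lc at a point, then so is $(V,W+\fa^\lambda)$. In particular, suppose that the center $Z$ of $E$ has codimension $e\geq 2$, and that $\fa$ has order $\ord_Z\fa$ at the generic point of $Z$. Cutting down to a general curve through a general point of $Z$ gives
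$$\ord_E\fa\leq (A_V(E)-e+1)\ord_Z\fa .$$
\item (Cf.\ \cite[Theorem 1.1]{Landi}, \cite[Proposition 2.1]{Ambro99}.) For a klt pair, the function $x\mapsto\mld_x(X,\Delta)$ is lower semicontinuous on closed points, and so it is at most $\dim X$. At a general closed point $x$ of a subvariety $Z$, its value is $\mld_Z(X,\Delta)+\dim Z$.
\item (Cf.\ \cite[Theorem 1.3, Corollary 1.4]{XZ21}.) On an $n$-dimensional klt pair, the Cartier index at $x$ of a $\Q$-Cartier Weil divisor is at most $n^n/\widehat{\vol}(x,X,\Delta)$.
\item (Cf.\ \cite[Proposition 5]{Pukhlikov02}.) Let $V\subset\PP^{n+1}$ be a smooth hypersurface with hyperplane class $H$. Given an effective cycle on $V$ of codimension $e<n/2$ and class $lH^e$, the points where its multiplicity exceeds $l$ form a closed set of dimension less than $e$.
\item (Cf.\ \cite[Theorem 3.1]{Corti00}, \cite{dFEM04}.) If $\fa=(f_1,f_2)$ has finite colength $l>0$ at a smooth point of a surface, then $\lct(\fa)\geq 2/\sqrt l$.
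\item (Cf.\ \cite{dFEM04}, \cite{Howald01}.) An ideal $J$ of finite colength at a smooth point degenerates to a monomial ideal $I$ of the same colength with $\lct(I)\leq\lct(J)$. We have $\lct(I)>1$ if and only if $(1,\ldots,1)$ lies in the interior of the Newton polyhedron of $I$.
\end{enumerate}
Our main result is the following.

\begin{thm}\label{main}
Let $V\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\geq 5$ and degree $d\geq n+1$. Let $(X,\Delta)$ be a projective klt pair such that $X$ is birational to $V$. Then there is no infinite sequence of $(K_X+\Delta)$-flips.
\end{thm}

It follows that every minimal model program for such a pair terminates, whichever extremal rays are chosen. If $d=n+1$, $X$ is smooth and $\Delta=0$, then by superrigidity every minimal model program ends with $V$ itself.

We will deduce Theorem \ref{main} from a criterion that does not involve the boundary. A divisor is {\it mobile} if its complete linear system is non-empty and has no fixed components.

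\begin{defn}\label{tame}
Let $Y$ be a smooth projective variety of dimension $n$ and $P$ a very ample divisor on $Y$. We call $Y$ {\it tame} if there is a constant $C>0$ with the following property. For every big and mobile divisor $M$, there are rational numbers $t,s\geq 0$ and a semiample $\Q$-divisor $G$ such that $L=tM+sK_Y-G$ satisfies
$$s\leq C,\qquad L\cdot P^{n-1}\leq C,\qquad \vol(L)\geq 1/C .$$
Note that neither $t$ nor $G$ is required to be bounded.
\end{defn}

\begin{thm}\label{criterion}
Let $(X,\Delta)$ be a projective klt pair such that $X$ has a tame resolution. Then there is an integer $r>0$ with the following property. Let $X\dasharrow X'$ be a birational map to a normal projective variety which extracts no divisors, and let $\Delta'$ be the pushforward of $\Delta$. If $(X',\Delta')$ is a pair and $A_{X',\Delta'}\geq A_{X,\Delta}$, then $r(K_{X'}+\Delta')$ is Cartier.

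Moreover, there is no infinite sequence of $(K_X+\Delta)$-flips.
\end{thm}

\begin{proof}
Let $Y\to X$ be a tame resolution and $C$ the constant of Definition \ref{tame}. Let $K_Y+\Delta_Y$ be the pullback of $K_X+\Delta$, and let $\Theta$ be the positive part of $\Delta_Y$. Since $(X,\Delta)$ is klt, one sees on a log resolution that there is a $\delta>0$ with $\delta\ord_E\Theta\leq A_{X,\Delta}(E)$ for all $E$. Hence $A_Y\leq(1+1/\delta)A_{X,\Delta}$. An effective $\Q$-divisor $D$ with $D\cdot P^{n-1}\leq C$ has multiplicity at most $C$ at every point, so that $\ord_ED\leq CA_Y(E)$. Thus, for any such $D$, any $0\leq s\leq C$ and any $E$,
\begin{equation}\tag{$*$}
\ord_E(D+s\Theta)\leq C'A_{X,\Delta}(E),\qquad\text{where } C'=C(1+2/\delta).
\end{equation}

Let $(X',\Delta')$ be as in the statement, and let $p:U\to Y$ and $q:U\to X'$ be a common resolution. Every $p$-exceptional divisor is $q$-exceptional. Let $M'$ be a general member of a very ample linear system on $X'$. Its strict transform $M$ on $Y$ is big and mobile, and
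$$p^*M=q^*M'+E_1,\qquad p^*(K_Y+\Theta)=q^*(K_{X'}+\Delta')+E_2,$$
where $E_1$ and $E_2$ are effective and $q$-exceptional. The effectivity of $E_2$ follows from $\Theta\geq\Delta_Y$ and $A_{X',\Delta'}\geq A_{X,\Delta}$. Choose $t,s,G$ and $L$ for $M$ as in Definition \ref{tame}, and set $L'=tM'+s(K_{X'}+\Delta')$.

Fix a closed point $x\in X'$ and a divisor $E$ with center $x$. As $G$ is semiample, we may assume that $G\geq0$ and $\ord_EG=0$. Given an effective $D\sim_\Q L$, let $D'\sim_\Q L'$ be the pushforward of $D+G+s\Theta$ to $X'$. Then
$$p^*(D+G+s\Theta)=q^*D'+tE_1+sE_2,$$
because the difference of the two sides is $q$-exceptional and $\Q$-linearly trivial. By $(*)$,
$$\ord_ED'\leq\ord_E(D+s\Theta)\leq C'A_{X',\Delta'}(E).$$
For $k$ sufficiently divisible, the assignment $D\mapsto D'$ is induced by an injective linear map $H^0(Y,kL)\to H^0(X',kL')$, and $kL'$ is Cartier. Let $\lambda>0$ satisfy $\lambda^n\vol(E)<\vol(L)$. For $k\gg 0$, vanishing to order $k\lambda$ along $E$ imposes fewer than $h^0(Y,kL)$ conditions on the sections of $kL'$. So there is a $D$ with $\ord_ED'\geq\lambda$, and hence $\lambda\leq C'A_{X',\Delta'}(E)$. Since $\vol(L)\geq 1/C$, we conclude that
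$$\widehat{\vol}(x,X',\Delta')\geq\frac 1{C(C')^n}.$$
This bound does not depend on $X'$ or $x$. Choose $N>0$ such that $N\Delta$ is integral. The first assertion follows by applying (3) to $N(K_{X'}+\Delta')$.

The second assertion now follows by the argument of \cite{Shokurov04}, which we recall. Suppose that $(X_i,\Delta_i)\dasharrow(X_{i+1},\Delta_{i+1})$ is an infinite sequence of flips starting from $(X,\Delta)$. Let $T_i\subset X_i$ and $T_i^+\subset X_{i+1}$ be the flipping and flipped loci. Log discrepancies do not decrease under a flip. Moreover, a divisor centered in $T_i^+$ is also centered in $T_i$, and its log discrepancy increases strictly (cf.\ \cite[3.38]{KM98}). By the first assertion and (2), the numbers $\mld_Z(X_i,\Delta_i)$ with $Z\subset T_i$ lie in the finite set $\frac 1r\Z\cap[0,n]$. After discarding finitely many flips, we may assume that the least of these numbers, say $a$, occurs for infinitely many $i$. Fix $e$ such that it occurs for infinitely many $i$ with $\dim Z=e$.

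By (2), the closed points $x\in X_i$ with $\mld_x(X_i,\Delta_i)\leq a+e$ form a closed subset $W_i$, and
$$Z\subset W_i\quad\Longleftrightarrow\quad \mld_Z(X_i,\Delta_i)+\dim Z\leq a+e.$$
Subvarieties of $T_i$ have minimal log discrepancy at least $a$, and subvarieties of $T_i^+$ have minimal log discrepancy greater than $a$. Therefore
$$\dim(W_i\cap T_i)\leq e,\qquad \dim(W_{i+1}\cap T_i^+)<e,$$
where the empty set has negative dimension. The first inequality is an equality for infinitely many $i$. The flip identifies $U_i=W_i\setminus T_i$ with $W_{i+1}\setminus T_i^+$.

Let $\rho(\,\cdot\,)$ be the dimension of the span of the $e$-dimensional subvarieties in the rational Borel--Moore homology group $H_{2e}$. The restriction $H_{2e}(W_{i+1})\to H_{2e}(U_i)$ is injective, so that $\rho(W_{i+1})=\rho(U_i)\leq\rho(W_i)$. An $e$-dimensional subvariety of $W_i\cap T_i$ has non-zero class on the projective scheme $W_i$, and this class restricts to zero on $U_i$. Thus $\rho(W_{i+1})<\rho(W_i)$ for infinitely many $i$, which is impossible.
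\end{proof}

To verify tameness, we need to know that mobile anticanonical systems on a hypersurface of index one are terminal by a definite amount, with one kind of exception. A subvariety of codimension $2$ in $V$ is called a {\it linear section} if it is the scheme-theoretic intersection of $V$ with two hyperplanes.

\begin{prop}\label{margin}
For every $n\geq5$ there is a $c>0$ with the following property. Let $V\subset\PP^{n+1}$ be a smooth hypersurface of degree $d=n+1$, and let $\fb$ be the base ideal of a linear subsystem of $|kH|$, $k>0$, without fixed components.
\begin{itemize}
\item[(a)] If the center of $E$ on $V$ has codimension at least $3$, then
$$A_V(E)-\tfrac1k\ord_E\fb\geq 1+c.$$
\item[(b)] If $\Gamma\subset V$ is a subvariety of codimension $2$, then $\frac1k\ord_\Gamma\fb\leq1$. If $\Gamma$ is not a linear section, then $\frac1k\ord_\Gamma\fb\leq1-c$.
\end{itemize}
\end{prop}

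\begin{proof}
There are only finitely many monomial ideals in $n-1$ variables of colength at most $\binom{n+2}2$. We choose $0<c<1/(2d^2)$ such that none of them has log canonical threshold strictly between $1$ and $(1+c)/(1-2c)$.

Let $D_1$ and $D_2$ be general members of the linear system. By (4) applied to $D_1$, we have $\ord_Z\fb\leq k$ whenever $\dim Z\geq1$. This is the first claim of (b), and together with (1) it proves (a) when the center of $E$ is not a point.

Suppose now that $E$ is centered at a point $x$ and violates (a). As $A_V(E)\geq n$, we have $\frac1k\ord_E\fb\geq1$, and so
$$A_V(E)-\tfrac{1+c}k\ord_E\fb<1.$$
Let $W$ be a general hyperplane section through $x$. Then $W$ is smooth, $K_W\sim0$, and $(V,W+\fb^{(1+c)/k})$ is not lc at $x$. By (1), the pair $(W,\fb_W^{(1+c)/k})$ is not lc at $x$, where $\fb_W=\fb\cdot\OO_W$.

By (4), the cycle $D_1\cdot D_2$ has multiplicity at most $k^2$ outside a closed set $\Sigma$ of dimension at most $1$. At a point of $(D_1\cap D_2)\setminus\Sigma$, the equations of $D_1$ and $D_2$ therefore generate an ideal of colength at most $k^2$ on a general surface section through that point. By (5) and (1), the pair $(V,\fb^{2/k})$ is lc outside $\Sigma$. By Bertini's theorem, $(W,\fb_W^{2/k})$ is lc outside the finite set $(\Sigma\cap W)\cup\{x\}$. Hence the multiplier ideal $J=\mathcal J(W,\fb_W^{(2-c)/k})$ defines a finite scheme. Since $\fb_W\otimes\OO_W(k)$ is globally generated, Nadel vanishing (cf.\ \cite[9.4.15]{Lazarsfeld04}) gives $H^1(W,J\otimes\OO_W(2))=0$. Thus
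$${\rm length}(\OO_W/J)\leq h^0(W,\OO_W(2))=\binom{n+2}2 .$$

Let $F$ be a divisor over $W$ whose center contains $x$ and which satisfies $\frac{1+c}k\ord_F\fb_W>A_W(F)$. Its center lies in the above finite set, and so it equals $x$. We have
$$\ord_FJ>\frac{2-c}k\ord_F\fb_W-A_W(F)>\frac{1-2c}{1+c}A_W(F).$$
By (6) and the choice of $c$, the stalk $J_x$ degenerates to a monomial ideal $I$ in $n-1$ variables, of colength at most $\binom{n+2}2$, with $\lct(I)\leq1$. By (6) again, there is a non-zero linear form $\ell(u)=\sum\ell_iu_i$ with $\ell_i\geq0$ such that $\ell(u)\geq\ell(1,\ldots,1)$ for the exponent $u$ of every monomial in $I$. Since $I$ contains a power of each variable, all $\ell_i$ are positive.

It follows that the $2^{n-1}-1$ vectors in $\{0,1\}^{n-1}$ other than $(1,\ldots,1)$ give monomials outside $I$. For $n\geq6$ this number exceeds $\binom{n+2}2$, a contradiction. For $n=5$ we may assume that $\ell_1\leq\ell_2\leq\ell_3\leq\ell_4$. Consider the $20$ vectors $u\in\Z_{\geq0}^4$ with $u_2,u_3,u_4\leq1$ and $\sum u_i\leq3$, together with $(0,2,0,0)$ and $(0,3,0,0)$. They all satisfy $\ell(u)\leq\ell_2+\ell_3+\ell_4$. So $I$ has colength at least $22>\binom72$, again a contradiction. This proves (a).

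It remains to prove the second claim of (b). Let $\mu=\frac1k\ord_\Gamma\fb$, and assume that $\mu>1-c$, so that $2\mu^2>1$. Since $D_1\cdot D_2\geq k^2\mu^2\Gamma$, we have $\deg\Gamma<2d$. As $n\geq5$, the Lefschetz theorem gives $H^4(V,\Z)=\Z H^2$, and so $\Gamma$ has class $H^2$ and degree $d$. By (4), $\Gamma$ is smooth outside a set of dimension at most $1$. Cutting by $n-3\geq2$ general hyperplanes, we obtain a smooth threefold $T\subset\PP^4$ of degree $d$ and a smooth irreducible curve $B\subset T$ of degree $d$. The restricted linear system has no fixed components, and it has order $k\mu$ along $B$.

If $B$ is a plane curve, then $\Gamma$ lies in two hyperplanes, and comparing degrees we see that it is a linear section. Otherwise the genus $g$ of $B$ is less than $\binom{d-1}2$, so that
$$\deg N_{B/T}=2g-2-d(d-5)\leq 2d-2.$$
Let $R$ be the exceptional divisor of the blow up of $T$ along $B$. A smooth curve of degree $d$ is cut out as a scheme by hypersurfaces of degree $d$, and so $dH-R$ is nef. The strict transforms of two general members of the linear system have no common component. Therefore
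\begin{align*}
0\leq(H-\mu R)^2\cdot(dH-R)&=d^2(1-\mu^2)-2\mu d+\mu^2\deg N_{B/T}\\
&\leq 2d^2(1-\mu)-2\mu^2<2d^2c-1,
\end{align*}
contradicting the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a resolution $Y$ of $X$ with a birational morphism $\pi:Y\to V$. Let $Z\subset V$ be a closed subset of codimension at least $2$ outside of which $\pi$ is an isomorphism. We may blow up $Y$ further over $Z$ without changing $Z$. We may thus assume that, for each component $\Gamma$ of $Z$ which is a linear section, the pencil of hyperplanes through $\Gamma$ defines a morphism on $Y$. By Theorem \ref{criterion}, it suffices to show that $Y$ is tame.

Let $F_j$ be the $\pi$-exceptional divisors and $a_j=A_V(F_j)-1\geq1$. We write $H$ also for $\pi^*H$, so that
$$K_Y\sim(d-n-2)H+\sum a_jF_j.$$
Let $M$ be a big and mobile divisor on $Y$. The pushforward of $|M|$ is a subsystem of some $|kH|$ without fixed components. Let $\fb$ be its base ideal. Replacing $M$ by $M/k$, we have
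$$M\sim_\Q H-\sum m_jF_j,\qquad m_j=\tfrac1k\ord_{F_j}\fb\geq0 .$$
In each of the cases below we will find $L=tM+sK_Y-G$ such that $L-H$ is $\Q$-linearly equivalent to a non-negative combination of $H$ and the $F_j$. Both $s$ and the coefficients of this combination will be bounded independently of $M$. Then $L\cdot P^{n-1}$ is bounded and $\vol(L)\geq H^n$, as required.

If $d\geq n+2$, then $\fb$ has order at most $kd$ at every point, so that $m_j\leq da_j$ by (1). We may then take $L=M+dK_Y$. From now on we assume that $d=n+1$.

Let $\Gamma$ be a component of $Z$ which is a linear section. Let $f:Y\to\PP^1$ be the morphism defined by the corresponding pencil. Its general fiber is irreducible, of class
$$Q\sim H-\sum g_jF_j,\qquad g_j=\ord_{F_j}\mathcal I_\Gamma .$$
Since $Y$ dominates the blow up of $\Gamma$, the exceptional divisor of that blow up is one of the $F_j$, say $F_0$. We have $a_0=g_0=1$, and we claim that $a_j>g_j$ for $j\neq0$. If the center of $F_j$ has codimension at least $3$, this is Proposition \ref{margin}(a) applied to the pencil. If the center is $\Gamma$, then $a_j-g_j$ is the discrepancy of $F_j$ over the blow up of $\Gamma$, which is smooth over the generic point of $\Gamma$. In the remaining case $g_j=0$. Thus
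$$K_Y+Q\sim\sum_{j\neq0}(a_j-g_j)F_j,\qquad\text{with } a_j-g_j\geq1 .$$

Let $\mu=m_0=\frac1k\ord_\Gamma\fb\leq1$. As $\Gamma$ is a complete intersection, the symbolic and ordinary powers of $\mathcal I_\Gamma$ agree, and so $\fb\subset\mathcal I_\Gamma^{k\mu}$. Hence
$$M\sim_\Q\mu Q+(1-\mu)H-\sum_{j\neq0}z_jF_j,\qquad z_j=m_j-\mu g_j\geq0 .$$
We claim that there is an integer $s_1>0$, independent of $M$, such that
\begin{equation}\tag{$**$}
z_j\leq s_1(1-\mu)\qquad\text{for all } j\neq0.
\end{equation}
To see this, let $\Phi$ be a component of a fiber of $f$. We have $Q\cdot\Phi\cdot P^{n-2}=0$, and $M\cdot\Phi\cdot P^{n-2}\geq0$ because a multiple of $M$ is mobile. Therefore
$$\sum_{j\neq0}z_j\,(F_j\cdot\Phi\cdot P^{n-2})\leq(1-\mu)\,(H\cdot\Phi\cdot P^{n-2}),$$
and every term on the left with $F_j\neq\Phi$ is non-negative. Taking for $\Phi$ a general fiber, we obtain $(**)$ for those $F_j$ which dominate $\PP^1$.

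The other $F_j$ lie in finitely many fibers. Each of these fibers has a component which is not $\pi$-exceptional, and which therefore has coefficient $0$ in $\sum z_jF_j$. Suppose that the coefficient of a component $\Phi$ is at most a fixed multiple of $1-\mu$. By the above inequality, the same is then true for every $F_j\neq\Phi$ with $F_j\cdot\Phi\cdot P^{n-2}>0$. On a surface cut out by $n-2$ general members of $|P|$, the general fiber of $f$ is irreducible by Bertini's theorem, and so all fibers are connected. We thus reach every component of each fiber in finitely many steps, and $(**)$ follows. As there are finitely many $\Gamma$, we may use the same $s_1$ for all of them.

Note that $\mu<1$, since otherwise $(**)$ gives $M\sim_\Q Q$, which is not big. Suppose that for some $\Gamma$ as above we have $\mu\geq s_1/(s_1+1)$. Then $G=(\frac\mu{1-\mu}-s_1)Q$ is semiample, and
$$L=\frac M{1-\mu}+s_1K_Y-G\sim_\Q H+\sum_{j\neq0}\Big(s_1(a_j-g_j)-\frac{z_j}{1-\mu}\Big)F_j .$$
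By $(**)$, the coefficient of $F_j$ lies between $0$ and $s_1a_j$, as required.

Suppose finally that there is no such $\Gamma$, and let $c_1=\min\{c,1/(s_1+1)\}$. By Proposition \ref{margin}(b), every component $\Gamma$ of $Z$ of codimension $2$ satisfies $\frac1k\ord_\Gamma\fb\leq1-c_1$. If $F_j$ is centered at such a component, then $m_j\leq(1-c_1)a_j$ by (1). All other $F_j$ have centers of codimension at least $3$, and Proposition \ref{margin}(a) applies to them. So $a_j-m_j\geq c_1$ for every $j$. Fix an integer $s_2>0$ with $s_2c_1\geq a_j$ for all $j$. Then
$$L=(s_2+1)M+s_2K_Y\sim_\Q H+\sum\big(s_2(a_j-m_j)-m_j\big)F_j,$$
and the coefficient of $F_j$ lies between $0$ and $s_2a_j$. Hence $Y$ is tame, and the proof is complete.
\end{proof}

\end{document}
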